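\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{oprob}{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Cyclical monotonicity of finite order]{Cyclical monotonicity of finite order and the sharp optimality gap for $N$-marginal transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transport plan with $N$ marginals is $c$-monotone of order $\ell$ if no rearrangement of at most $\ell$ of its points lowers the cost. We determine, up to constants, how far from optimal such a plan can be, for every $C^2$ cost with non-degenerate interactions in dimension $d\ge3$. There are exactly two regimes. If the graph of interacting variables is a forest, in particular if $N=2$, the worst gap is of order $1/\ell$. If this graph contains a cycle, the worst gap is of order $\ell^{-2/d}$. The second case includes the Wasserstein barycenter cost and, away from the diagonal, the Coulomb cost, for all $N\ge3$. Thus the difference between two and three marginals, which Petrache exhibited with an infinite-valued cost, is present in quantitative form for the smooth costs used in applications. For the barycenter cost, a gap of constant size survives up to an order exponential in $d$. The lower bounds come from closed $N$-flows built like multiscale electrical circuits. The upper bounds come from rounding closed $N$-flows to short cycles.
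\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, basic definitions and setting}

Let $N\ge2$ and let $X_1,\dots,X_N\subset\R^d$ be compact convex sets with non-empty interior. The cost $c$ is a real function of class $C^2$ on a neighbourhood of $\vec X:=X_1\times\dots\times X_N$. A \emph{transport plan} is a probability measure $\gamma$ on $\vec X$, and its cost is $\langle c,\gamma\rangle:=\int c\,d\gamma$. We set
\[
\gap(\gamma):=\langle c,\gamma\rangle-\min\{\langle c,\gamma'\rangle:\ \gamma'\mbox{ has the same $N$ marginals as }\gamma\},
\]
so that $\gamma$ is \emph{optimal} when $\gap(\gamma)=0$.

\medskip

A set $\Gamma\subset\vec X$ is \emph{$c$-monotone of order $\ell$} (cf.\ \cite{BBW}) if
\begin{equation}\label{mon}
\sum_{a=1}^m c(x^a)\le\sum_{a=1}^m c\big(x_1^{\sigma_1(a)},\dots,x_N^{\sigma_N(a)}\big)
\end{equation}
for all $m\le\ell$, all $x^1,\dots,x^m\in\Gamma$ (repetitions are allowed) and all permutations $\sigma_1,\dots,\sigma_N$ of $\{1,\dots,m\}$. A plan has this property if it is concentrated on a Borel set which has it. Monotonicity of all orders is the usual $c$-cyclical monotonicity. The subject of this paper is the quantity
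\[
\E_c(\ell):=\sup\{\gap(\gamma):\ \gamma\mbox{ is a plan which is $c$-monotone of order }\ell\},
\]
in which the marginals are arbitrary.

\medskip

For $N=2$, cyclical monotonicity implies optimality in great generality \cite{Pratelli,BGMS,Beiglbock}. Petrache \cite{Petrache} showed that this fails for $N\ge3$, with a cost on $\mathbb N^3$ which takes the value $+\infty$. He traced the failure to closed $N$-flows which cannot be decomposed into finite cycles. He asked for the right condition on $c$, and pointed out that \eqref{mon} is too expensive to test for all $\ell$. A related difference between two and three projections occurs in Sternfeld's work on sums of function algebras \cite{Sternfeld}. In the positive direction, Griessler \cite{Griessler} proved sufficiency for all $N$ when $c$ is continuous and dominated by a sum of integrable functions of one variable. See also \cite{DePascale,DPK,ELN} and the survey \cite{DPKW}.

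\medskip

For smooth costs on compact sets, these results show no difference between $N=2$ and $N\ge3$. But they concern only $\ell=\infty$, whereas an exchange algorithm (see e.g.\ \cite{PRV}) tests a finite order. One is left with two questions. How long must the cycles be in order to certify optimality up to a given error? For which costs do they have to be longer than in the case $N=2$? We answer both for non-degenerate $C^2$ costs in dimension $d\ge3$. We are not aware of earlier estimates on $\E_c(\ell)$ for $N\ge3$. The qualitative questions of \cite{Petrache} about irregular costs are not addressed here.

\section{The two rates}

\subsection{The main result}
Let $D^2_{ij}c$ be the $d\times d$ matrix of mixed second derivatives of $c$ in $x_i$ and $x_j$. The \emph{interaction graph} $G_c$ has vertices $1,\dots,N$, and $i\ne j$ are adjacent when $D^2_{ij}c$ does not vanish identically on $\vec X$. We call $c$ \emph{non-degenerate} if $G_c$ has at least one edge and there is an interior point of $\vec X$ at which $D^2_{ij}c$ is invertible for every edge $ij$.

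\begin{thm}\label{thm:main}
Let $d\ge3$ and let $c$ be non-degenerate. There are constants $0<a<A$, depending only on $c$ and $\vec X$, such that for all $\ell\ge1$:
\begin{enumerate}
\item[(i)] if $G_c$ is a forest, then $a\,\ell^{-1}\le\E_c(\ell)\le A\,\ell^{-1}$;
\item[(ii)] if $G_c$ contains a cycle, then $a\,\ell^{-2/d}\le\E_c(\ell)\le A\,\ell^{-2/d}$.
\end{enumerate}
In both cases the lower bound is achieved by an empirical measure of at most $A\ell$ points, counted with multiplicity, such that every probability measure carried by at most $\ell$ of its atoms is optimal.
\end{thm}

The last property implies monotonicity of order $\ell$. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\begin{rmk}\hfill
\begin{itemize}
\item \textit{(Length of the cycles)} The order which guarantees an error at most $\varepsilon$ is comparable to $\varepsilon^{-1}$ in case (i), and to $\varepsilon^{-d/2}$ in case (ii).
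\item \textit{(Examples)} For $N\ge3$, case (ii) contains the barycenter cost $\sum_{i<j}|x_i-x_j|^2$ of \cite{GS,AC} and the repulsive harmonic cost $|\sum_ix_i|^2$. If the $X_i$ are disjoint, it contains the Riesz costs $\sum_{i<j}|x_i-x_j|^{-s}$, $s>0$. In particular the exact rate for the Coulomb cost in $\R^3$ is $\ell^{-2/3}$ (see also Remark~\ref{rmk:coulomb}). Case (ii) also contains the cost $\sum_{i<N}|x_{i+1}-x_i|^2+|x_N-F(x_1)|^2$ of time-discrete incompressible flows, with $F$ a smooth diffeomorphism. Without its last term this cost belongs to case (i).
\item \textit{(Weaker hypotheses)} The upper bounds do not use non-degeneracy, and the lower bound in (ii) allows one edge of the cycle to be degenerate. For instance, let $N=3$ and let $D^2_{12}c$ and $D^2_{23}c$ be invertible everywhere. Then the rate is $1/\ell$ if $c$ has the form $c_{12}(x_1,x_2)+c_{23}(x_2,x_3)$, and it is $\ell^{-2/d}$ for every other $c$.
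\item \textit{(Comparison with sampling)} The exponent $2/d$ also governs the estimation of transport costs from random samples when $d\ge5$, already for $N=2$ \cite{MNW}. By (i), the present effect is a different one. Note also that for $d=3$ the bound in (ii) is below the sampling error $\ell^{-1/2}$.
\end{itemize}
\end{rmk}

\subsection{A simple construction in high dimension}
The constants in Theorem~\ref{thm:main} depend on $d$. The following statement is uniform in $d$, and it shows the basic mechanism in a simple form. By contrast, for $N=2$ the cost $|x_1-x_2|^2$ on unit balls satisfies $\E_c(\ell)\le4/\ell$ in every dimension, by Proposition~\ref{prop:forest}.

\begin{prop}\label{prop:highdim}
Let $N=3$, let each $X_i$ be the unit ball of $\R^d$, and let $c=\sum_{i<j}|x_i-x_j|^2$. There is a universal $a>0$ such that $\E_c(\lfloor e^{ad}\rfloor)\ge a$ for all large $d$.
\end{prop}

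\begin{proof}
\textbf{The points.} There is $h>0$ such that for every $n=3\cdot2^m$ there is a simple $3$-regular bipartite graph, with classes $A,B$ of size $n$, in which each set $U$ of at most $n$ vertices is left by at least $h|U|$ edges \cite{MSS}. By K\"onig's theorem, its edges can be properly coloured by $1,2,3$. Fix $\eta>0$ with $6\eta/h+\eta/4\le1/4$ and $\eta<1/4$, and define $\lambda\in(0,1)$ by $\frac34(1-\lambda^2)=\eta$.

If $a$ is small and $d$ is large, we can take $n\ge2e^{ad}$ and find unit vectors $\nu_v\in\R^d$, indexed by the vertices, with $|\langle\nu_v,\nu_{v'}\rangle|\le\eta/12$ for $v\ne v'$. Independent random vectors have this property with positive probability. To an edge $e$ of colour $i$, with ends $v\in A$ and $v'\in B$, we attach the point $x_e:=\frac12(\lambda\nu_v+\nu_{v'})\in X_i$. These points are distinct.

\medskip\noindent\textbf{Two plans.} Up to functions of one variable, $c$ equals $-2W$ with $W:=\sum_{i<j}\langle x_i,x_j\rangle$. On the \emph{star} of the three edges at $v$ we have $W=\frac34+t_v$, where $|t_v+\eta|\le\eta/4$ for $v\in A$ and $|t_v|\le\eta/4$ for $v\in B$. Any other triple of edges of distinct colours contains at most two adjacent pairs, so it has $W\le\frac12+\frac\eta4$. Let $\gamma,\gamma'$ be uniform on the stars of $A$ and of $B$, respectively. They have the same marginals, and $\langle c,\gamma-\gamma'\rangle\ge\eta$.

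\medskip\noindent\textbf{Monotonicity.} Let $S\subset A$ with $|S|\le n/2$. Replace $t$ on $A\setminus S$ by the constant for which $\sum_At=\sum_Bt$. Then $|t|\le2\eta$. By the max-flow min-cut theorem there are numbers $|\psi_e|\le2\eta/h$ with $\sum_{e\ni v}\psi_e=t_v$ for all $v$. The sum of the three numbers $\frac14+\psi_e$ equals $W$ on the stars of $S\cup B$. On triples which are not stars it is at least $\frac34-6\eta/h\ge W$. Hence no rearrangement of stars of $S$ increases the total of $W$. So $\gamma$ is monotone of order $\lfloor n/2\rfloor$.
\end{proof}

\section{Lower bounds: closed $N$-flows as circuits}\label{sec:lower}

In fixed dimension we cannot draw an expander in this way: near a strongly twisted configuration, only nearby points can be exchanged cheaply. We replace the expander by a hierarchy of wires.

\subsection{Definition of circuits}
Let $e_1,\dots,e_d$ be the standard basis. A \emph{layout} consists of three finite subsets of $\R^d$: the \emph{red points} $P$, the \emph{blue points} $Z$ and the \emph{switches} $Y$. Each $y\in Y$ has a radius $r_y>0$, an integer weight $m_y\ge1$, and two vectors $\alpha_y,\beta_y$ with $y\pm\alpha_y\in P$ and $y\pm\beta_y\in Z$. There are three kinds of switches:
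\begin{itemize}
\item \emph{red switches}, with $\alpha_y=\pm r_ye_j$ for some $j$, and $\beta_y=0$;
\item \emph{blue switches}, with $\alpha_y=0$, and $\beta_y=\pm r_ye_j$ for some $j$;
\item \emph{couplers}, with $\alpha_y=r_ye_1$ and $\beta_y=r_ye_j$ for some $j\ge2$.
\end{itemize}
For every $y\in Y$ we require the separation conditions
\begin{equation}\label{sep}
\begin{aligned}
|p-y|^2&\ge|\alpha_y|^2+r_y^2/4&&\mbox{for }p\in P\setminus\{y\pm\alpha_y\},\\
|z-y|^2&\ge|\beta_y|^2+r_y^2/4&&\mbox{for }z\in Z\setminus\{y\pm\beta_y\},\\
|y'-y|&\ge r_y&&\mbox{for }y'\in Y\setminus\{y\}.
\end{aligned}
\end{equation}
A layout is a \emph{circuit} if
\begin{equation}\label{kirchhoff}
\sum_ym_y(\delta_{y+\alpha_y}-\delta_{y-\alpha_y})=0,\qquad\sum_ym_y(\delta_{y+\beta_y}-\delta_{y-\beta_y})=0.
\end{equation}
In the language of \cite{Petrache}, this says that the $3$-flow
\[
\sum_ym_y\big([(y+\alpha_y,y,y+\beta_y)]-[(y-\alpha_y,y,y-\beta_y)]\big)
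\]
is closed. A coupler forces a red edge and a blue edge to carry the same current. The expressive power of such equal-flow constraints is known from \cite{Itai}; see \cite{DLO} for the related universality of three-way transportation problems. Our difficulty is to realize them with a prescribed cost and without wasting volume.

\medskip

The \emph{drop} at $y$ of two functions $u:P\to\R$ and $v:Z\to\R$ is
\[
u(y-\alpha_y)-u(y+\alpha_y)+v(y-\beta_y)-v(y+\beta_y).
\]
A circuit is \emph{$\kappa$-balanced with $n$ leaves} if it has $n$ distinguished switches of radius $1$ and weight $1$, called leaves, such that $\sum_ym_y\le\kappa n$ and the following holds. For all numbers $f_y\in[-1,1]$ indexed by the leaves, with $\sum f_y=0$, there are $u,v$ whose drop is $f_y$ at each leaf $y$ and $0$ at all other switches, and which satisfy
\begin{equation}\label{holder}
|u(p)-u(p')|\le\kappa|p-p'|^2,\qquad|v(z)-v(z')|\le\kappa|z-z'|^2\qquad(p,p'\in P,\ z,z'\in Z).
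\end{equation}
The \emph{diameter} of a circuit is that of $P\cup Z\cup Y$.

\begin{prop}\label{prop:circuits}
For $d\ge3$ there is $\kappa=\kappa(d)$ such that for every $T\ge1$ there exist:
\begin{enumerate}
\item[(a)] a $\kappa$-balanced circuit with $n=2^T$ leaves and diameter at most $\kappa n^{1/d}$;
\item[(b)] a $\kappa$-balanced circuit with only red switches, $n=4\cdot200^{2T}$ leaves and diameter at most $\kappa n^{1/2}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:realize}
Let $3\le k\le N$. Assume that at an interior point $\bar x$ of $\vec X$:
\begin{itemize}
\item $D^2_{i,i+1}c$ is invertible for $1\le i<k$;
\item $D^2_{1k}c\ne0$;
\item $D^2_{ij}c=0$ for all other $i<j\le k$.
\end{itemize}
For each $\kappa$ there is $a>0$ with the following property. Every $\kappa$-balanced circuit with $n$ leaves and diameter $R$ gives an empirical measure $\gamma$ of at most $\kappa n$ points, with $\gap(\gamma)\ge a/R^2$, such that every probability measure carried by at most $n/2$ of its atoms is optimal.

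If we only assume that $D^2_{12}c(\bar x)$ is invertible (the case $k=2$), the same holds for circuits with only red switches.
\end{prop}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
In case (ii), a shortest cycle of $G_c$ has no chords. After relabelling the variables, we apply Proposition~\ref{prop:realize} to the circuits of Proposition~\ref{prop:circuits}(a). In case (i), we use one edge of $G_c$ and the circuits of (b). In both cases we take the least available $n\ge2\ell$, which is at most a constant times $\ell$.
\end{proof}

\subsection{Construction of the circuits}
In this subsection, $C$ and the constants implicit in $\asymp$ depend only on $d$.

A \emph{red wire of scale $w$} is an oriented self-avoiding path or cycle in the lattice $2w\Z^d$. Its vertices are red points. At the midpoint $y$ of each edge we put a red switch of radius $w$, with $\alpha_y$ pointing along the edge, and also a blue point. A \emph{blue wire} is defined in the same way with the colours exchanged, in the lattice $2w\Z^d+w(e_1+e_j)$, where $j\ge2$. If a red edge of direction $e_1$ and a blue edge of direction $e_j$ have the same midpoint and the same weight, we put there a single coupler, and no red or blue point.

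Consider edge-disjoint red wires of scale $w$, together with at most one blue wire of scale $w$ which meets them only at couplers. \emph{Such a family satisfies \eqref{sep}.} Indeed:
\begin{itemize}
\item all points and switches lie in $w\Z^d$, so distinct ones are at distance at least $w$;
\item the coordinate sum of a switch is an odd multiple of $w$, so distinct switches are at distance at least $\sqrt2\,w$;
\item the midpoint of a lattice edge is at distance at least $\sqrt5\,w$ from the other vertices of that lattice.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:circuits}(a)]
For $t\ge1$ let $j(t)\in\{1,\dots,d\}$ be congruent to $t$ modulo $d$. For $t\ge0$ put
\[
w_t:=2^{\lfloor t/(2d)\rfloor},\qquad V_t:=2^{\#\{1\le t'\le t:\ j(t')=1\}},\qquad I_t:=2^t/V_t.
\]
Then $V_t\asymp w_t^2\asymp2^{t/d}$. We construct layouts $L_t$ with $2^t$ leaves. Each has two red \emph{terminals} $0$ and $\lambda_te_1$, and comes with a closed box $B_t$ with sides parallel to the axes. We maintain the following properties.
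\begin{enumerate}
\item[(H1)] All radii are at most $w_t$. The box $B_t$ contains all points and all balls $\bar B(y,r_y)$, and its projection on the first axis is $[0,\lambda_t]$.
\item[(H2)] $\lambda_t\in2w_{t+1}\Z$, and each terminal is at distance at least $w_t$ from all other red points.
\item[(H3)] The first sum in \eqref{kirchhoff} equals $I_t(\delta_{\lambda_te_1}-\delta_0)$, and the second is zero.
\end{enumerate}
The layout $L_0$ is the red wire from $0$ to $2e_1$, of scale $1$ and weight $1$. Its only switch is a leaf, and $B_0=[0,2]\times[-1,1]^{d-1}$.

For $t\ge1$ write $w=w_t$, $\lambda=\lambda_{t-1}$ and $j=j(t)$. The layout $L_t$ consists of two translates of $L_{t-1}$, whose leaves are the leaves of $L_t$, and of new wires of scale $w$.

\medskip\noindent\textbf{Series step ($j=1$).} Translate $L_{t-1}$ by $2we_1$ and by $(\lambda+4w)e_1$. Let $\lambda_t$ be the least multiple of $4w$ exceeding $2\lambda+4w$. Three parts of the segment $[0,\lambda_te_1]$ lie outside the two boxes. Fill them with red wires of direction $e_1$ and weight $I_t=I_{t-1}$.

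\medskip\noindent\textbf{Parallel step ($j\ge2$).} Let $h$ be the least multiple of $2w$ which exceeds the $j$-th side of $B_{t-1}$ by at least $2w$. Translate $L_{t-1}$ by $6we_1$ and by $6we_1+he_j$. Let $\lambda_t$ be the least multiple of $4w$ exceeding $\lambda+8w$, and put $p_1=2we_1$, $p_2=(\lambda+8w)e_1$.

Add red wires $0\to p_1$ and $p_2\to\lambda_te_1$ of weight $I_t=2I_{t-1}$. Join $p_1$ to $p_2$ by the two polygonal branches
\[
p_1\to p_2\qquad\mbox{and}\qquad p_1\to p_1+he_j\to p_2+he_j\to p_2.
\]
Each branch passes through both terminals of one copy of $L_{t-1}$. Its part between these terminals is replaced by that copy, and the rest consists of red wires of weight $I_{t-1}$.

Finally, choose $j'\notin\{1,j\}$, which is possible because $d\ge3$. Add a closed blue wire of weight $I_{t-1}$ along the rectangle with vertices
\[
3we_1-we_j,\qquad3we_1+(h+w)e_j,\qquad\mbox{and their translates by }2we_{j'},
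\]
oriented so that the side between the first two vertices has direction $e_j$. It meets the red wires exactly at two couplers, $3we_1$ and $3we_1+he_j$, one on each branch.

\medskip

In both steps, $B_t$ is the least box containing the two old boxes and the balls of the new switches. Properties (H1)--(H3) are immediate.

\medskip\noindent\textbf{Closing the circuit.} Let $w=w_T$, and let $h$ be the least multiple of $2w$ which exceeds the second side of $B_T$ by at least $2w$. Add to $L_T$ the red wire of scale $w$ and weight $I_T$
\[
\lambda_Te_1\to(\lambda_T+2w)e_1\to(\lambda_T+2w)e_1+he_2\to-2we_1+he_2\to-2we_1\to0.
\]
By (H3), we now have \eqref{kirchhoff}.

\medskip\noindent\textbf{Separation.} We check that each step, including the last, preserves \eqref{sep}. The new wires satisfy it among themselves. Let $B$ be one of the old boxes. All points and switches which do not belong to the copy in $B$ are at distance at least $w$ from $B$. By (H1), they are at distance at least $r_y+w\ge2r_y$ from any switch $y$ of that copy. This proves \eqref{sep} for the old switches.

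A new switch $y$ is either at distance at least $2w$ from $B$, or is a red switch $p\pm we_1$ just outside a terminal $p\in B$. In the first case there is nothing to check. In the second case, $|x-y|^2\ge w^2+|x-p|^2$ for all $x\in B$. By (H2), $|x-p|\ge w/2$ if $x\ne p$ is a red point. This proves \eqref{sep} for the new switches.

\medskip\noindent\textbf{Size and weight.} At step $t$, the $j(t)$-th side of the box is at most doubled, and then every side grows by at most $Cw_t$. Since $\sum_tw_t2^{-t/d}<\infty$, all sides of $B_t$ are at most $C2^{t/d}$. This gives the bound on the diameter.

Step $t$ adds at most $C2^{t/d}/w_t$ switches, each of weight at most $I_t\le C2^{t-t/d}$. So the total weight $M_t$ of $L_t$ satisfies $M_t\le2M_{t-1}+C2^t/w_t$. Since $\sum_t1/w_t<\infty$, we get $M_T\le C2^T$. The closing wire adds at most $C2^T$.

\medskip\noindent\textbf{Potentials.} Let numbers $|f_y|\le1$ be given on the leaves of $L_t$, with arbitrary sum. Put $D:=I_t^{-1}\sum f_y$, so that $|D|\le V_t$. We construct by induction $u,v$ with drop $f_y$ at the leaves and $0$ elsewhere, and with
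\[
u(0)=0,\qquad u(\lambda_te_1)=-D,\qquad|u|,|v|\le U_t:=V_0+\dots+V_t.
\]
This is clear for $t=0$. For $t\ge1$, let $D',D''$ be the values of $D$ for the two copies of $L_{t-1}$. On each copy we keep $v$ and add a constant to $u$. New points located at switches receive the value $0$.

In a series step, $D=D'+D''$. We give $u$ the values $0$, $-D'$, $-D$ on the three new wires, and add the constants $0$ and $-D'$ on the copies.

In a parallel step, $D=(D'+D'')/2$. We set $u=0$ before the couplers and $u=-D$ after the copies. Between the coupler and the copy we set $u=D'-D$ on the first branch and $u=D''-D$ on the second, and we add these same constants on the copies. The drops of $u$ at the two couplers are $D-D'$ and $D-D''$, and they have sum zero. The two couplers cut the blue wire into two arcs. So we can cancel both drops by taking $v=0$ on one arc and $v=\pm(D-D')$ on the other.

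In both steps, all new values and added constants are at most $V_t$ in absolute value. This completes the induction.

We have $U_t\le Cw_t^2$. Two distinct points of $L_t$ of the same colour either lie in the same copy of $L_{t-1}$ or are at distance at least $w_t$. Hence \eqref{holder} follows by induction, with a constant independent of $t$. If $t=T$ and $\sum f_y=0$, then $u$ vanishes at both terminals, and we extend $u,v$ by zero to the closing wire. The same argument shows that \eqref{holder} is preserved.
\end{proof}

The second circuit is a discrete version of Whitney's arc \cite{Whitney}.

\begin{proof}[Proof of Proposition~\ref{prop:circuits}(b)]
\textbf{The generator.} Fix a self-avoiding path of $398$ steps in $\{0,\dots,20\}^2$, starting at the origin. Take the straight path from $0$ to $200e_1$ in $\Z^3$. For $i=50,52,\dots,148$, replace its edge from $ie_1$ to $(i+1)e_1$ by a detour. The detour follows the fixed path in the plane $x_1=i$, makes one step $e_1$, and follows the fixed path backwards in the plane $x_1=i+1$. The result is a self-avoiding path of $200+100\cdot398=200^2$ steps. Its detours are within distance $29$ of the segment $[50e_1,150e_1]$.

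\medskip\noindent\textbf{The polygon.} Start from the boundary of a unit square in $\Z^3$. Repeat $T$ times the following operation: dilate by $200$, and replace each edge by a congruent lattice copy of the generator. The middle half of a dilated edge is at distance at least $50$ from the other edges, and at least $50\sqrt2>58$ from their middle halves. Hence the polygons remain simple. The last one has $n=4\cdot200^{2T}$ edges and diameter at most $C200^T$.

For $0\le i\le T$, this polygon consists of arcs of $200^{2i}$ steps. Each arc lies within distance $200^i/6$ of the corresponding edge of a simple polygon in $200^i\Z^3$. Non-adjacent arcs are therefore at distance at least $\frac23\,200^i$.

Let two vertices $p,p'$ be $m>2$ steps apart along the polygon, in the shorter direction. Choose $i\ge0$ with $2\cdot200^{2i}<m\le2\cdot200^{2i+2}$. Then $p,p'$ lie on non-adjacent arcs of level $i$, and so
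\begin{equation}\label{snow}
m\le C|p-p'|^2.
\end{equation}
This inequality is trivial for $m\le2$.

Dilate the polygon by $2$ and regard it as a closed red wire in $\R^d$ of scale $1$ and weight $1$, with all switches as leaves. Given $f$ with sum zero, define $u$ by summing $-f$ along the wire, and put $v=0$. Then \eqref{snow} gives \eqref{holder}.
\end{proof}

\subsection{A normal form for the cost}
From now on in this section, the variables $x_i$ with $i>k$ are frozen at $\bar x_i$ and omitted from the notation. The corresponding marginals are Dirac masses.

\begin{lemma}\label{lem:normal}
Assume the hypotheses of Proposition~\ref{prop:realize}, with $k\ge3$. There exist $C^1$ diffeomorphisms $\chi_i$ from a ball around $0\in\R^d$ onto neighbourhoods of $\bar x_i$ in $X_i$, continuous functions $h_i$, and a quadratic form $q$ on $(\R^d)^k$ depending only on the differences $\xi_i-\xi_2$, such that
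\[
s(\xi):=c(\chi_1(\xi_1),\dots,\chi_k(\xi_k))-\sum_ih_i(\xi_i)\qquad\mbox{and}\qquad Q(p,z):=q(p,0,\dots,0,z)
\]
have the following properties.
\begin{enumerate}
\item[(N1)] $\big|Q(p,z)-|p|^2-|z|^2\big|\le\frac1{40}(|p|^2+|z|^2)$.
\item[(N2)] $Q(e_1,e_j)<Q(e_1,-e_j)$ for $j=2,\dots,d$.
\item[(N3)] $q(\xi)\ge b\,(|\xi_1-\xi_2|^2+|\xi_k-\xi_2|^2)+64\sum_{i=3}^{k-1}|\xi_i-\xi_2|^2$ for some $b\in(0,1)$.
\item[(N4)] For each $\varepsilon>0$ there is $\rho>0$ such that $|s-q|\le\varepsilon q$ whenever all $|\xi_i|\le\rho$.
\end{enumerate}
For $k=2$, property (N4) holds with $q=|\xi_1-\xi_2|^2$.
\end{lemma}

\begin{proof}
\textbf{Linear changes of variables.} Assume $\bar x=0$. By successive linear changes in $x_2,\dots,x_k$ we get $D^2_{i,i+1}c(0)=-2I$ for all $i<k$. Let $H:=D^2_{1k}c(0)\ne0$. After applying one rotation to all the variables, $He_j\ne0$ for every $j$.

Choose a symmetric matrix $M$ with $\|M-I\|\le1/80$ and $\langle Me_1,He_j\rangle\ne0$ for all $j\ge2$, and substitute $Mx_1$ for $x_1$. Next, change the signs of some of the coordinates $2,\dots,d$, in all variables at once. After renaming $M$ and $H$, we have $D^2_{12}c(0)=-2M$ and $D^2_{1k}c(0)=H$, with $H_{1j}<0$ for $j\ge2$.

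Let $K$ be large. Substitute $K^{-1/2}x_i$ for $x_i$ when $i\in\{1,k\}$, and $K^{1/2}x_i$ for the other $x_i$. After subtracting polynomials in single variables, the second order Taylor polynomial of $c$ at $0$ is
\[
\Psi(x)=\langle M(x_1-x_2),x_1-x_2\rangle+K\sum_{i=2}^{k-2}|x_i-x_{i+1}|^2+|x_{k-1}-x_k|^2+K^{-1}\langle x_1,Hx_k\rangle.
\]
Write $x'=(x_i)_{i\ne2}$, and let $\Psi_0(x')$ be the restriction of $\Psi$ to $x_2=0$. For large $K$,
\begin{equation}\label{coercive}
\Psi_0(x')\ge b_0\Big(|x_1|^2+|x_k|^2+K\sum_{i=3}^{k-1}|x_i|^2\Big),
\end{equation}
where $b_0>0$ depends only on $k$.

\medskip\noindent\textbf{Straightening the minimizers.} By the implicit function theorem there is a $C^1$ map $\chi=(\chi_1,\dots,\chi_k)$ near $0$, with $\chi(0)=0$, $\chi_2(y)=y$ and $\nabla_{x'}c(\chi(y))=0$. Let $A_i:=D\chi_i(0)$. Then $(A_iy)_i$ minimizes $\Psi$ on $\{x_2=y\}$. If $x_2=y$ and $x_i=y+\zeta_i$ for $i\ne2$, then
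\[
\Psi(x)=\Psi_0(\zeta)+K^{-1}\langle y+\zeta_1,H(y+\zeta_k)\rangle-K^{-1}\langle\zeta_1,H\zeta_k\rangle.
\]
The terms added to $\Psi_0$ are affine in $\zeta$, with slope $O(|y|/K)$. So \eqref{coercive} gives $A_i=I+O(1/K)$. In particular, the $\chi_i$ are local diffeomorphisms.

For the modified cost, set $s(\xi):=c(\chi_1(\xi_1),\dots,\chi_k(\xi_k))-c(\chi(\xi_2))$. Expand $c$ in $x'$ around the critical point $\chi(\xi_2)$. Since $c\in C^2$ and $\chi\in C^1$, we get, as $\xi\to0$,
\[
s(\xi)=q(\xi)+o\Big(\sum_i|\xi_i-\xi_2|^2\Big),\qquad\mbox{where}\quad q(\xi):=\Psi_0\big((A_i(\xi_i-\xi_2))_{i\ne2}\big).
\]
For $K$ large and fixed, \eqref{coercive} gives (N3) and then (N4). Moreover
\[
Q(p,z)=\langle MA_1p,A_1p\rangle+|A_kz|^2+K^{-1}\langle A_1p,HA_kz\rangle,
\]
and $\langle A_1e_1,HA_ke_j\rangle=H_{1j}+O(1/K)$. This gives (N1) and (N2).

For $k=2$ the same argument applies with $\Psi=|x_1-x_2|^2$.
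\end{proof}

\subsection{From circuits to transport plans}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
We treat $k\ge3$. For $k=2$, use the same proof with the last variable and the blue points deleted, $Q(p)=|p|^2$, and no couplers.

By Lemma~\ref{lem:normal} we may work with the cost $s$. We choose below, in this order, small positive constants $\sigma,\tau,\varepsilon,\theta$ which do not depend on the circuit. Let $\rho$ be given by (N4). Dilate the circuit by $\delta:=\rho/(2R)$ and translate it into $\bar B(0,\rho/2)$. The leaves now have radius $\delta$.

For a fixed switch $y$ we write $r,\alpha,\beta$ for $r_y,\alpha_y,\beta_y$, and we put
\[
\Phi(p,z):=r^2+|p-y|^2+|z-y|^2.
\]

\medskip\noindent\textbf{Each switch prefers its two states.} There is $\sigma>0$, depending only on $Q$, such that
\begin{equation}\label{model}
Q(p-y,z-y)-Q(\alpha,\beta)\ge\sigma\,\Phi(p,z)
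\end{equation}
for all $(p,z)\in P\times Z$ other than $(y-\alpha,y-\beta)$ and $(y+\alpha,y+\beta)$.

Indeed, if $y$ is a coupler and $(p,z)=(y\pm\alpha,y\mp\beta)$, this follows from (N2). In the remaining cases put $S=|p-y|^2+|z-y|^2$ and $S_0=|\alpha|^2+|\beta|^2\in[r^2,2r^2]$. By \eqref{sep}, $S\ge S_0+r^2/4\ge\frac98S_0$. By (N1), the left side of \eqref{model} is at least $\frac{39}{40}S-\frac{41}{40}S_0\ge S/20\ge\Phi/40$.

\medskip\noindent\textbf{Tuning the switches.} Let $\tau\le1/8$, $\varepsilon\le\tau/8$ and $\theta\le\tau$. Put $g_y:=\theta\delta^2$ if $y$ is a leaf, and $g_y:=0$ otherwise. For $|t|\le\tau$ let $y_t:=y+t(\alpha+\beta)$ and
\[
F(t):=s(y-\alpha,y_t,\dots,y_t,y-\beta)-s(y+\alpha,y_t,\dots,y_t,y+\beta).
\]
If $s$ is replaced by $q$, this expression equals $4t\,\widetilde Q\big((\alpha,\beta),(\alpha+\beta,\alpha+\beta)\big)$, where $\widetilde Q$ is the symmetric bilinear form of $Q$. By (N1) and $\alpha\perp\beta$, this value of $\widetilde Q$ is at least $r^2/2$. By (N4), the replacement changes $F$ by at most $8\varepsilon r^2$. Hence $F(\tau)\ge\tau r^2$ and $F(-\tau)\le-\tau r^2$. By continuity there is $t$ with $F(t)=g_y$. Set $\hat y:=y_t$, $\hat Y:=\{\hat y:y\in Y\}$ and
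\[
\xi^\pm(y):=(y\pm\alpha,\hat y,\dots,\hat y,y\pm\beta).
\]
Then
\begin{equation}\label{tuned}
s(\xi^-(y))-s(\xi^+(y))=g_y,\qquad|\hat y-y|\le2\tau r,\qquad s(\xi^-(y))\le4r^2.
\end{equation}
For two distinct switches, \eqref{sep} gives $|y-y'|\ge\max(r_y,r_{y'})$. Therefore $|\hat y-\hat y'|\ge r_y/2$.

\medskip\noindent\textbf{All other states are expensive.} We claim that, if $\tau$ is small enough, then
\begin{equation}\label{margin}
s(\xi)-s(\xi^-(y))\ge\sigma'\,\Phi(\xi_1,\xi_k),\qquad\sigma':=\min(\sigma/2,b/4),
\end{equation}
for all $\xi\in P\times\hat Y^{k-2}\times Z$ with $\xi_2=\hat y$ and $\xi\ne\xi^\pm(y)$.

Suppose first that $\xi_2=\dots=\xi_{k-1}=\hat y$. By (N1), (N4) and \eqref{tuned},
\[
|s(\xi)-Q(\xi_1-y,\xi_k-y)|\le C\tau\,\Phi(\xi_1,\xi_k),
\]
with an absolute constant $C$. The same estimate holds for $\xi^-(y)$, for which $\Phi\le3r^2$. So \eqref{model} gives \eqref{margin} when $4C\tau\le\sigma/2$.

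Otherwise $|\xi_i-\hat y|\ge r/2$ for some $3\le i\le k-1$. Put $S'=|\xi_1-\hat y|^2+|\xi_k-\hat y|^2$. Then (N3) and (N4) give $s(\xi)\ge\frac b2S'+8r^2$. Since $\Phi\le2S'+2r^2$ and $s(\xi^-(y))\le4r^2$, we again get \eqref{margin}.

\medskip\noindent\textbf{Two plans with the same marginals.} Let $m:=\sum_ym_y\le\kappa n$ and
\[
\gamma:=\frac1m\sum_ym_y\,\delta_{\xi^-(y)},\qquad\gamma':=\frac1m\sum_ym_y\,\delta_{\xi^+(y)}.
\]
By \eqref{kirchhoff} these plans have the same marginals. By \eqref{tuned},
\[
\gap(\gamma)\ge\langle s,\gamma-\gamma'\rangle=\frac{n\theta\delta^2}{m}\ge\frac{\theta\rho^2}{4\kappa R^2}.
\]

\medskip\noindent\textbf{Small parts of $\gamma$ are optimal.} Fix $\theta\le\min(\tau,\sigma'/(4\kappa))$. Let $Y_0\subset Y$ have at most $n/2$ elements. Put $f=1$ on the leaves in $Y_0$. On the other leaves, let $f$ be the constant in $[-1,0]$ which makes $\sum f_y=0$.

Take the functions $u,v$ given by the balance property, transport them to the dilated circuit, and multiply them by $\theta\delta^2$. Their drop is now $g_y$ at every $y\in Y_0$, and they satisfy \eqref{holder} with $\theta\kappa$ in place of $\kappa$. In particular
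\[
|u(p)-u(y-\alpha)|+|v(z)-v(y-\beta)|\le4\theta\kappa\,\Phi(p,z)\le\sigma'\,\Phi(p,z).
\]
Let $y\in Y_0$, and consider $s(\xi)-u(\xi_1)-v(\xi_k)$ on the tuples $\xi\in P\times\hat Y^{k-2}\times Z$ with $\xi_2=\hat y$. By \eqref{tuned} it takes the same value at $\xi^-(y)$ and $\xi^+(y)$. By \eqref{margin} this value is its minimum; call it $\varphi(\hat y)$. Thus
\[
u(\xi_1)+\varphi(\xi_2)+v(\xi_k)\le s(\xi)\qquad\mbox{on}\quad P\times\{\hat y:y\in Y_0\}\times\hat Y^{k-3}\times Z,
\]
with equality at $\xi^-(y)$ for all $y\in Y_0$. Integrating this inequality shows that any probability measure carried by these atoms is optimal.
\end{proof}

\begin{rmk}\label{rmk:coulomb}
For the Coulomb cost $\sum_{i<j}|x_i-x_j|^{-1}$ with $N\ge3$, the lower bound $a\ell^{-2/d}$ also holds for symmetric plans with $N$ equal marginals. To see this, take $\bar x$ with distinct coordinates and symmetrize $\gamma$ and $\gamma'$. Their marginal lives on $N$ clusters, whose diameters tend to zero with $\rho$. The potentials found above, including the $h_i$, combine into one function on the relevant points of these clusters. If we normalize $u$ and $v$ to vanish at one point each, this function stays bounded as $\rho\to0$. For small $\rho$, a tuple with two points in the same cluster therefore costs more than the sum of its potentials. All other tuples are covered by the proof above.
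\end{rmk}

\section{Upper bounds: rounding closed $N$-flows to short cycles}\label{sec:upper}

\subsection{Special properties of forests}
For $N=2$, the next bound is a finite-length form of Beiglb\"ock's Markov chain argument \cite{Beiglbock}.

\begin{prop}\label{prop:forest}
If $G_c$ is a forest, then $c$ is a sum of functions of one variable and of functions $c_{ij}(x_i,x_j)$ indexed by the edges of $G_c$. For any such decomposition with continuous terms,
\[
\E_c(\ell)\le\frac1\ell\sum_{ij\in G_c}\osc c_{ij}.
\]
\end{prop}

\begin{proof}
Fix $\bar x\in\vec X$. By M\"obius inversion, $c=\sum_Ic_I$, where $I$ runs over the subsets of $\{1,\dots,N\}$ and
\[
c_I(x):=\sum_{J\subset I}(-1)^{|I\setminus J|}c(x_J,\bar x_{J^c}).
\]
If $I$ contains two non-adjacent vertices, then $c_I$ is a signed sum of mixed second differences in these two variables, so it vanishes. A forest has no triangles, and the decomposition follows.

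Let $\gamma$ be monotone of order $\ell$, let $\gamma'$ have the same marginals, and fix an edge $ij$. By disintegration there are random points $x^1,\dots,x^\ell$, each of law $\gamma$, such that $(x^a_i,x^{a+1}_j)$ is distributed like the $(i,j)$-marginal of $\gamma'$ for each $a<\ell$.

Delete the edge $ij$ from $G_c$. In \eqref{mon}, apply the cyclic shift $a\mapsto a+1$ to all variables in the component of $j$, and the identity to the others. Only the sum of the terms $c_{ij}$ changes. Taking expectations, we get
\[
\ell\langle c_{ij},\gamma\rangle\le(\ell-1)\langle c_{ij},\gamma'\rangle+\max c_{ij}.
\]
Hence $\langle c_{ij},\gamma-\gamma'\rangle\le\ell^{-1}\osc c_{ij}$. It remains to sum over the edges.
\end{proof}

\subsection{General costs}
When $G_c$ has a cycle there is no chain to follow. Instead we select $\ell$ points by iterated rounding, in the spirit of \cite{BF}, and match them through dyadic cubes, as in \cite{FG}.

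\begin{prop}\label{prop:upper}
For every $C^2$ cost there is a constant $A$ such that $\E_c(\ell)\le A\ell^{-2/d}$ if $d\ge3$. For $d=2$ the bound is $A\ell^{-1}\log(1+\ell)$, and for $d=1$ it is $A\ell^{-1}$.
\end{prop}

Given a half-open cube $\square\subset\R^d$, let $\mathcal D_j$ be its partition into $2^{jd}$ dyadic cubes.

\begin{lemma}\label{lem:round}
Let $(\Omega,\nu)$ be a probability space, let $f\in L^1(\nu)$, and let $\omega_1,\dots,\omega_N:\Omega\to\square$ be measurable. For all $\ell\ge1$ and $J\ge0$ there are $\zeta^1,\dots,\zeta^\ell\in\Omega$ such that $\frac1\ell\sum_af(\zeta^a)\ge\int f\,d\nu$ and
\[
\sum_{U\in\mathcal D_j}\big|\#\{a:\omega_i(\zeta^a)\in U\}-\ell\,\nu(\omega_i\in U)\big|\le N2^{jd}\qquad(1\le i\le N,\ 0\le j\le J).
\]
\end{lemma}

\begin{proof}
Partition $\Omega$ according to the $N$ cubes of $\mathcal D_J$ which contain $\omega_1,\dots,\omega_N$. In each piece of positive measure choose a point $\zeta$ at which $f$ is at least its mean over the piece. Let $t^{J+1}_\zeta$ be $\ell$ times the measure of the piece.

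For $j=J,J-1,\dots,0$, consider the polytope of vectors $t$ such that
\[
\lfloor t^{j+1}_\zeta\rfloor\le t_\zeta\le\lceil t^{j+1}_\zeta\rceil\quad\mbox{for all }\zeta,\qquad\sum_{\omega_i(\zeta)\in U}t_\zeta=\ell\,\nu(\omega_i\in U)\quad\mbox{for all }i\mbox{ and }U\in\mathcal D_j.
\]
It contains $t^{j+1}$. Let $t^j$ be a vertex which maximizes $\sum_\zeta t_\zeta f(\zeta)$. There are at most $N2^{jd}$ equations, so $t^j$ has at most $N2^{jd}$ non-integer coordinates. Later steps change only these coordinates, each by at most $1$ in total. Thus $\|t^0-t^j\|_1\le N2^{jd}$.

For $j=0$ the only equation is $\sum t_\zeta=\ell$. So $t^0$ has at most one non-integer coordinate, and hence none. We take each $\zeta$ with multiplicity $t^0_\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\gamma$ be concentrated on a Borel set $\Gamma$ which is monotone of order $\ell$. Let $\bar\gamma$ be an optimal plan with the same marginals. We use Kantorovich duality for continuous costs on compact spaces \cite{Kellerer}: there are continuous $u_i$ such that $s:=c-\sum_iu_i\ge0$ and $\bar\gamma$ is concentrated on $\Sigma:=\{s=0\}$. Then $\gap(\gamma)=\int s\,d\gamma$, and \eqref{mon} holds on $\Gamma$ with $s$ in place of $c$.

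\medskip\noindent\textbf{Coordinates adapted to the contact set.} Let $\Lambda>0$ bound the operator norm of $D^2c$ on $\vec X$, and put
\[
\omega_i(z):=2\Lambda z_i-\nabla_ic(z).
\]
These are coordinates of Minty type (cf.\ \cite{MPW}). They take values in a half-open cube $\square$ depending only on $c$ and $\vec X$. We claim that
\begin{equation}\label{minty}
s(z^1_1,\dots,z^N_N)\le\frac1{4\Lambda}\sum_{i=1}^N|\omega_i(z^i)-\omega_i(z)|^2\qquad\mbox{for all }z,z^1,\dots,z^N\in\Sigma.
\end{equation}
Put $x_i=z^i_i$ and $\Delta_i=x_i-z_i$. Taylor's inequality at $z\in\Sigma$ gives
\[
s(x)\le\sum_i\Big(u_i(z_i)-u_i(x_i)+\langle\nabla_ic(z),\Delta_i\rangle+\tfrac\Lambda2|\Delta_i|^2\Big).
\]
Now replace the $i$-th coordinate of $z^i$ by $z_i$. Since $s(z^i)=0$ and $s\ge0$, Taylor's inequality at $z^i$ gives
\[
u_i(z_i)-u_i(x_i)\le-\langle\nabla_ic(z^i),\Delta_i\rangle+\tfrac\Lambda2|\Delta_i|^2.
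\]
Together these yield $s(x)\le\sum_i\big(\langle\omega_i(z^i)-\omega_i(z),\Delta_i\rangle-\Lambda|\Delta_i|^2\big)$, which implies \eqref{minty}.

\medskip\noindent\textbf{Selecting the points.} By disintegration there is a probability measure $\nu$ on
\[
\Omega:=\{(x,z^1,\dots,z^N)\in\Gamma\times\Sigma^N:\ z^i_i=x_i\mbox{ for all }i\}
\]
under which $x$ has law $\gamma$ and each $z^i$ has law $\bar\gamma$. Choose $J$ with $2^{Jd}\le\ell<2^{(J+1)d}$.

Apply Lemma~\ref{lem:round} to $(\Omega,\nu)$, with the function $s(x)$ and the maps $\omega_i(z^i)$. We obtain points $(x^a,z^{1,a},\dots,z^{N,a})$, $a=1,\dots,\ell$, with $\frac1\ell\sum_as(x^a)\ge\gap(\gamma)$. Apply the lemma also to $(\Sigma,\bar\gamma)$, with $f=0$ and the maps $\omega_i$. We obtain points $\bar z^1,\dots,\bar z^\ell\in\Sigma$.

For each $i$, the two lists $(\omega_i(z^{i,a}))_a$ and $(\omega_i(\bar z^a))_a$ approximate the same distribution. So for each $j\le J$, the absolute differences between their counts in the cubes of $\mathcal D_j$ have sum at most $2N2^{jd}$.

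\medskip\noindent\textbf{Matching the points.} Fix $i$. Match as many points of the two lists as possible inside each cube of $\mathcal D_J$. Then do the same with the remaining points for $\mathcal D_{J-1}$, and so on down to $\mathcal D_0$. After level $j$, at most $N2^{jd}$ points of each list are unmatched. We obtain a permutation $\sigma_i$ with
\[
\sum_a\big|\omega_i(z^{i,\sigma_i(a)})-\omega_i(\bar z^a)\big|^2\le(\operatorname{diam}\square)^2\Big(\ell\,4^{-J}+N\sum_{j=0}^{J-1}2^{(j+1)d}4^{-j}\Big).
\]
By \eqref{mon} and \eqref{minty},
\[
\gap(\gamma)\le\frac1\ell\sum_as\big(x_1^{\sigma_1(a)},\dots,x_N^{\sigma_N(a)}\big)\le C\Big(4^{-J}+\frac1\ell\sum_{j=0}^{J-1}2^{j(d-2)}\Big),
\]
where $C$ depends only on $c$ and $\vec X$. The three bounds follow.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Our lower bounds use $d\ge3$, invertible interactions, and marginals which depend on $\ell$. This leaves the following questions.

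\begin{oprob}
What is the exact order of $\E_c(\ell)$ for $d\le2$, and for costs whose mixed Hessians are nowhere invertible? Does the exponent $2/d$ persist when the marginals are fixed and have smooth positive densities?
\end{oprob}

\end{document}
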